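\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{geometry}

\newcommand{\KK}{\mathbb K}
\newcommand{\cS}{\mathcal S}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\rad}{\mathrm{Rad}}
\newtheorem{mainth}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{note}{Note}

\title{A short proof that polar subspaces of non-degenerate rank at least two
arise from the universal embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a non-degenerate polar space of finite rank at least $2$ with
universal embedding $\varepsilon:\Gamma\to\PG(V)$. Cardinali, Giuzzi and Pasini
proved that every subspace of $\Gamma$ of non-degenerate rank at least $2$ is the
$\varepsilon$-preimage of a projective subspace. We give a short proof of their
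theorem, based on repeatedly adding orthogonal singular vectors. A single argument
covers all division rings and all characteristics, and degenerate as well as
non-degenerate subspaces.
\end{abstract}

\section{The main result}\label{sec1}

Let $\Gamma$ be an embeddable non-degenerate polar space of finite rank $n\geq 2$
and let $\varepsilon:\Gamma\to\PG(V)$ be a relatively universal embedding of
$\Gamma$. Thus $\varepsilon$ is the universal embedding whenever $\Gamma$ has one.

A set $\cS$ of points is a \emph{subspace} if, together with any two distinct
collinear points, it contains the line joining them. Its \emph{radical}
$\rad(\cS)$ consists of the points of $\cS$ which are collinear with all points of
$\cS$, and $\cS$ is \emph{singular} if $\rad(\cS)=\cS$. A singular subspace is a
projective space, and its rank is its dimension plus one. In general, $\rank(\cS)$
is the largest rank of a singular subspace contained in $\cS$, and the
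\emph{non-degenerate rank} of $\cS$ is
\[
\rank_{\mathrm{nd}}(\cS) := \rank(\cS)-\rank(\rad(\cS)).
\]
The subspace $\cS$ \emph{arises from} $\varepsilon$ if it contains every point
whose image lies in the projective span of $\varepsilon(\cS)$. Our purpose is to
give a new proof of the following result.

\begin{mainth}[Cardinali, Giuzzi and Pasini {\cite[Theorem 1]{CGP}}]\label{main1}
Every subspace $\cS$ of $\Gamma$ with $\rank_{\mathrm{nd}}(\cS)\geq 2$ arises from
$\varepsilon$.
\end{mainth}

As in \cite{CGP}, the starting point is Tits's description of
$\varepsilon(\Gamma)$ by a form (Theorem~\ref{Tits} below). This is the only
external result on which the proof depends. It is applied once, to $\Gamma$ itself,
and turns Theorem~\ref{main1} into a special case of the next statement, which we
prove from the definitions.

\begin{mainth}\label{main2}
Let $\Delta$ be the polar space defined in $\PG(V)$ by a pseudoquadratic form, or
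by an alternating form in characteristic different from $2$. The form may be
degenerate and the rank may be infinite. If a subspace $\cS$ of $\Delta$ contains a
line disjoint from $\rad(\cS)$, then every point of $\Delta$ in the projective span
of $\cS$ belongs to $\cS$.
\end{mainth}

The idea is to project from a suitable point $P$ of $\cS$. Let $X$ be a point of
$\Delta$ in the span of $\cS$, not collinear with $P$. We first show that the
projective line $PX$ contains a second point of $\cS$. We then walk from that point
to $X$ along at most four lines of $\cS$.

\begin{note}
The proof in \cite[Sections 3 and 4]{CGP} has three stages. The first treats
subspaces generated by partial frames. There Tits's theorem is applied to a
subquadrangle to produce a second form, which is then shown to be proportional to
the given one, with a further argument in characteristic $2$. The second stage
reaches all non-degenerate subspaces by transfinite induction, studying their
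maximal singular subspaces as points are added. The third treats degenerate
subspaces in the star of the radical, and needs the induced embedding of that star
to be relatively universal. None of these stages is needed here.
\end{note}

\begin{note}
Over a field, and for subspaces containing a frame of $\Gamma$,
Theorem~\ref{main1} had been proved in \cite[Lemma 2.3]{gr}, also by comparing two
forms. Results on the subspace generated by a frame go back to Cooperstein and
Shult \cite{CS} and Blok and Brouwer \cite{BB}. An extension to infinite rank is
due to Pasini \cite[Proposition 2.5]{PasReg}, who deduces it from
Theorem~\ref{main1}.
\end{note}

\begin{note}
Two of our steps have classical models. Lemma~\ref{span} is a linear version of the
fact that the perp of a point is a maximal subspace of a non-degenerate polar space
with thick lines (see Shult \cite[Lemma 7.5.1]{S}). The walk in Lemma~\ref{secant}
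imitates the formula expressing the commutator of two Eichler transformations with
the same centre as a transvection (see \cite{HOM}, and \cite{BV} for the matrix
version). We prove both lemmas directly.
\end{note}

\paragraph{Organization of the paper.} Section~\ref{sec2} fixes notation and states
Tits's theorem. Section~\ref{sec3} contains three lemmas, from which the two
theorems are deduced in Section~\ref{sec4}.

\section{Notation and known facts}\label{sec2}

Throughout, $V$ is a right vector space over a division ring $\KK$, and $[x]$ is
the point of $\PG(V)$ represented by a non-zero vector $x$.

\subsection{Forms and their polar spaces}\label{forms}

Let $\sigma$ be an anti-automorphism of $\KK$ and let $\eta\in\KK\setminus\{0\}$
satisfy $\eta^\sigma=\eta^{-1}$ and $t^{\sigma^2}=\eta t\eta^{-1}$ for all
$t\in\KK$. Let $f:V\times V\to\KK$ be \emph{$(\sigma,\eta)$-sesquilinear}, that is,
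linear in the second variable and such that
\[
f(y,x)=f(x,y)^\sigma\eta \qquad (x,y\in V).
\]
We write $x\perp y$ for the symmetric relation $f(x,y)=0$, and put
\[
x^\perp:=\{y\in V\mid x\perp y\},\qquad
\Lambda:=\{t-t^\sigma\eta\mid t\in\KK\}.
\]
The set $\Lambda$ is an additive subgroup of $\KK$. The polar spaces $\Delta$ of
Theorem~\ref{main2} are of the following two kinds.

\begin{itemize}
\item[(a)] We have $\Lambda\neq\KK$ and a \emph{pseudoquadratic form} is given,
namely a map $Q:V\to\KK/\Lambda$ such that, for all $x,y\in V$ and $t\in\KK$,
\[
Q(xt)=t^\sigma Q(x)t,\qquad Q(x+y)=Q(x)+Q(y)+(f(x,y)+\Lambda).
\]
A vector $x$ is \emph{singular} if $Q(x)=0$. The points and lines of $\Delta$ are
those of $\PG(V)$ on which $Q$ vanishes.
\item[(b)] The ring $\KK$ is a field of characteristic different from $2$ and
$(\sigma,\eta)=(\mathrm{id},-1)$, so that $f$ is alternating and $\Lambda=\KK$.
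Here we call every vector \emph{singular}. The points and lines of $\Delta$ are
those of $\PG(V)$ on which $f$ vanishes.
\end{itemize}
In both cases, any two singular vectors $x$ and $y$ satisfy the following.
\begin{itemize}
\item[(P1)] The sum $x+y$ is singular if and only if $f(x,y)\in\Lambda$.
\item[(P2)] We have $x\perp x$. If $x,y\neq 0$, then $[x]$ and $[y]$ are equal or
collinear in $\Delta$ if and only if $x\perp y$.
\end{itemize}
Only (P2) in case (a) calls for a comment. By (P1), all vectors of $x+y\KK$ are
singular if and only if $f(x,y)\KK\subseteq\Lambda$. As $\Lambda\neq\KK$, this
means $x\perp y$. The choice $y=x$ gives $x\perp x$. From now on there will be no
need to distinguish (a) from (b).

\subsection{Embeddings}

An \emph{embedding} $\Gamma\to\PG(V)$ is an injective map on points which sends
lines onto projective lines and whose image spans $\PG(V)$. Its \emph{quotients}
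are, up to isomorphism, the embeddings obtained from it by projecting $V$ onto a
quotient space. An embedding is \emph{relatively universal} if it is not a proper
quotient of any embedding. It is \emph{universal} if, in addition, all embeddings
of $\Gamma$ are among its quotients.

\begin{theorem}[Tits {\cite[8.6]{Tits}}]\label{Tits}
The image of a relatively universal embedding of a non-degenerate polar space of
finite rank at least $2$ is a polar space $\Delta$ of kind {\rm (a)} or {\rm (b)}.
\end{theorem}

For this formulation, with the present definition of an embedding, see
\cite[Theorems 1.1 and 1.2]{Pas}, which combine \cite[8.6]{Tits} with
\cite[Chapter 9]{BC}.

\section{The cone of a subspace}\label{sec3}

Let $\Delta$ and $\cS$ be as in Theorem~\ref{main2}.

\subsection{Definitions and choice of a quadrangle}

Put $C:=\{0\}\cup\{x\in V\setminus\{0\}\mid [x]\in\cS\}$ and let $W$ be the linear
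span of $C$. The set $C$ consists of singular vectors and is closed under scalar
multiplication. Since $\cS$ is a subspace, (P2) gives the first of the following
two rules.
\begin{itemize}
\item[(C1)] If $x,y\in C$ and $x\perp y$, then $x+y\KK\subseteq C$.
\item[(C2)] If $x,y,z\in C$, $x\perp y$ and $y\not\perp z$, then $x+y\KK$ contains
a vector of $C\cap z^\perp$.
\end{itemize}
For (C2), take the vector $x-y\,f(z,y)^{-1}f(z,x)$, which lies in $C$ by (C1).

We claim that there are vectors $p,q,a,b\in C$ such that
\begin{equation}\label{quad}
p\not\perp q,\qquad a\not\perp b,\qquad a,b\in p^\perp\cap q^\perp.
\end{equation}
Indeed, let $L\subseteq C$ be the $2$-dimensional vector space underlying a line of
$\cS$ disjoint from $\rad(\cS)$. No non-zero vector of $L$ is orthogonal to all of
$C$. So we can choose, in this order, a non-zero $p\in L$, a vector
$q\in C\setminus p^\perp$, a non-zero $a\in L\cap q^\perp$ and a vector
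$b\in C\setminus a^\perp$. Using (C2), replace $p$ and $q$ with vectors of $p+a\KK$
and $q+a\KK$ lying in $C\cap b^\perp$. As $a$ is orthogonal to $p$, $q$ and itself,
the new vectors are still orthogonal to $a$ and $f(p,q)$ is unchanged. Hence
\eqref{quad} holds.

We fix four vectors as in \eqref{quad}. Note that \eqref{quad} is symmetric in $p$
and $q$, and also in $a$ and $b$.

\subsection{Projection from a point}

\begin{lemma}\label{span}
We have $W=q\KK+U$, where $U$ is the linear span of $C\cap p^\perp$.
\end{lemma}
\noindent
{\bf Proof.} Note that $a,b\in U$. Given $x\in C$, we must show that
$x\in q\KK+U$.

Suppose that $x\not\perp a$. By (C2), some $y\in q+a\KK$ lies in $C\cap x^\perp$.
We have $f(p,y)=f(p,q)\neq 0$, so (C2) also shows that $x+y\KK$ meets
$C\cap p^\perp$. Therefore $x\in y\KK+U\subseteq q\KK+U$. The case $x\not\perp b$
is symmetric.

If $x$ is orthogonal to both $a$ and $b$, then $x+b\in C$ and $x+b\not\perp a$.
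Hence $q\KK+U$ contains $x+b$, and so it contains $x$. \hfill $\Box$

\begin{lemma}\label{project}
Every vector $w\in W\setminus p^\perp$ belongs to $C+p\KK$.
\end{lemma}
\noindent
{\bf Proof.} By Lemma~\ref{span} we can write $w=qs+y_1+\dots+y_k$ with $s\in\KK$
and $y_1,\dots,y_k\in C\cap p^\perp$. We use induction on $k$, the case $k=0$ being
clear. Let $k>0$. As $w-y_k\notin p^\perp$, induction gives $w-y_k\in c+p\KK$ for
some $c\in C$, and necessarily $c\not\perp p$. By (C2), some $y\in y_k+p\KK$ lies
in $C\cap c^\perp$. Then $c+y\in C$ by (C1), and $w\in c+y+p\KK$. \hfill $\Box$

\subsection{Moving along a secant line}

\begin{lemma}\label{secant}
Let $c\in C\setminus p^\perp$ and $u\in p\KK$. If $c+u$ is singular, then
$c+u\in C$.
\end{lemma}
\noindent
{\bf Proof.} By (P1), $f(c,u)=t-t^\sigma\eta$ for some $t\in\KK$. Since
$f(c,p)\neq0$, we can write $u=u_1+u_2$ with $u_1,u_2\in p\KK$ and
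\[
f(c,u_1)=t,\qquad f(c,u_2)=-t^\sigma\eta.
\]
By (C2), there are vectors $a'\in a+p\KK$ and $b'\in b+p\KK$ in $C\cap c^\perp$.
Both are orthogonal to $p$, and $f(a',b')=f(a,b)\neq0$. After multiplying $b'$ by a
scalar (which is zero if $t=0$), we have
\[
f(a',b')=-t,\qquad f(b',a')=-t^\sigma\eta.
\]
Now consider the decomposition
\[
c+u ~=~ c+a'+(b'+u_1)+(u_2-a')+(-b').
\]
Its five summands belong to $C$, the third and fourth by (C1). Each summand after
the first is orthogonal to the sum of those before it:
\begin{align*}
f(c,\ a') &= 0,\\
f(c+a',\ b'+u_1) &= f(c,u_1)+f(a',b') = 0,\\
f(c+a'+b'+u_1,\ u_2-a') &= f(c,u_2)-f(b',a') = 0,\\
f(c+b'+u,\ -b') &= 0.
\end{align*}
Four applications of (C1) give $c+u\in C$. \hfill $\Box$

\section{Proofs of Theorems \ref{main1} and \ref{main2}}\label{sec4}

\noindent
{\bf Proof of Theorem \ref{main2}.} Let $v\in W$ be singular. We must show that
$v\in C$.

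If $v\not\perp p$, then $v=c+u$ with $c\in C$ and $u\in p\KK$, by
Lemma~\ref{project}. Here $c\not\perp p$, so $v\in C$ by Lemma~\ref{secant}. The
case $v\not\perp q$ is symmetric.

If $v$ is orthogonal to both $p$ and $q$, then $v+q$ is singular by (P1) and lies
in $W\setminus p^\perp$. Thus $v+q\in C$ by the first case. As $v+q\perp q$, rule
(C1) gives $v=(v+q)-q\in C$. \hfill $\Box$

\bigskip

\noindent
{\bf Proof of Theorem \ref{main1}.} Let $M\subseteq\cS$ be a singular subspace with
$\rank(M)=\rank(\cS)$. Since $\rank_{\mathrm{nd}}(\cS)\geq2$, the subspace
$M\cap\rad(\cS)$ has codimension at least $2$ in the projective space $M$. Hence
some line of $M$ is disjoint from $\rad(\cS)$. By Theorem~\ref{Tits}, we can apply
Theorem~\ref{main2} to the subspace $\varepsilon(\cS)$ of
$\Delta=\varepsilon(\Gamma)$. Its conclusion says that $\cS$ arises from
$\varepsilon$. \hfill $\Box$

\begin{note}
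Universality is needed for the first line of the proof of Lemma~\ref{secant}, where
$f(c,u)$ is written as $t-t^\sigma\eta$. For the symplectic quadrangle in
$\PG(3,\KK)$ with $\mathrm{char}(\KK)=2$ we have $\Lambda=\{0\}$, and that step
fails. So does the conclusion: a hyperbolic quadric whose bilinear form is the given
alternating form is a proper subspace of the quadrangle, yet it spans $\PG(3,\KK)$.
\end{note}

\begin{note}
By \eqref{quad}, the vectors $p,q,a,b$ are linearly independent. So, if
$\dim(V)=4$, then $W=V$ and $\cS$ is the whole point-set. This recovers
\cite[Proposition 5.1]{CGP}, which accounts for the embeddable quadrangles having
no universal embedding.
\end{note}

\end{document}
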